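\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{mathpazo}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\argmax}{\operatornamewithlimits{argmax}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Selling Certification and Attention: A Shorter Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bar-Isaac, Deb and Mitchell characterize how a monopoly platform sells views and certificates: providers who value engagement more get more views and better certificates. We prove their characterization with two chains of inequalities. The return to a view is an upper envelope of lines whose height determines steering and whose slope determines certification, so a single bound on its chords orders both instruments. We also replace the long case analysis behind their comparative statics in consumer attention by one identity. It applies to every concave transformation of attention and requires neither differentiability nor a unique optimum.
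\end{abstract}

\maketitle

\section{Introduction}

Platforms sell both visibility and trust. A content provider can pay to be shown to more users, and it can pay for a badge that persuades those users to look. The platform can also sell that badge to providers whose content nobody wants, although each such sale makes the badge less persuasive.

\citet{BDM}, henceforth BDM, model this tradeoff. Their main result (Proposition 4 in their paper) gives formulas for a profit maximizing mechanism and shows that views and certificate quality \emph{each} rise with a provider's willingness to pay. This is more than incentive compatibility demands, since incentives restrict only the product of views and attention.

In this paper, we give a shorter proof of that result at full strength. BDM first turn any mechanism into one with a separate certificate for each type, and they invoke the standard theory of screening to remove prices. They then maximize type by type. A single crossing argument orders the certificates, a first-order condition gives the views, and a further argument orders the views.

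Our starting point is that the two instruments can be read off one curve. Each certificate yields a return per view that is a line in the provider's virtual value, and the slope of that line is the attention the certificate attracts. The platform takes the highest line. Every chord of the resulting envelope has a slope between the attention levels at its two ends, which shows at once that the return rises and that the certificate improves. Optimality is then the fact that the cost of targeting lies above its tangents. Providers' incentive constraints are the same bound on chords, and one conditional expectation accounts for shared certificates. We can therefore also solve the original problem, with prices, without constructing an auxiliary mechanism.

BDM's proof of the characterization is already elementary, and we keep their type-by-type maximization. The larger saving comes in showing how the mechanism responds to consumer attention. Their results on concavity, harmful content and addiction all rest on their Proposition A.1. Its proof takes several pages and uses semicontinuity, cross partial derivatives and four cases of limiting behavior. We obtain a stronger statement from the identity \eqref{eq:identity} below.

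After discussing earlier work, we set out the model and use two benchmarks to introduce the envelope. We then derive the optimal mechanism, its comparative statics and its comparison with perfect certification, with linear attention as a running example. An extension treats harm and addiction. All proofs are in the appendix, and none relies on a result of BDM.

\subsection{Related Literature}

The economics here comes from work on platforms, and the tools come from screening and monotone comparative statics.

\subsubsection{Steering and Certification}

The model, the return function $R$, the optimal mechanism and the idea of choosing quality before quantity are all due to BDM. Theirs is the only earlier proof of the characterization that we know. They build on \citet{MR} for price discrimination, and \citet{Lizzeri} is an early account of why a certifier profits from withholding information. Recent mechanism design studies of platforms funded by advertising include \citet{CLP} and \citet{IJK}.

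\subsubsection{Screening and Envelopes}

Bounding the chords of a value function by exchanging two optimal choices is a classical device. It is how \citet{Myerson} characterizes incentive compatibility, and it underlies the envelope theorems of \citet{MSegal}. We apply it to the platform's choice of certificate as well as to the provider's choice of report. Our calculation of expected payments is Myerson's, reproduced for completeness.

\subsubsection{Comparative Statics without Derivatives}

Ordering maximizers by comparing objectives directly is the method of \citet{Topkis} and \citet{MShannon}. Our argument for attention is closest in spirit to \citet{QS}, whose interval dominance order compares objectives only on intervals over which an endpoint is optimal. BDM themselves explain their concavity result by noting that a concave transformation has an average above its marginal. The ratio condition in our Proposition \ref{prop:attention} is the global form of that observation.

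\section{Model and preliminaries}\label{sec:model}

We use the model of BDM, except that attention need not be differentiable.

\paragraph{\emph{Content Providers.}} A unit mass of good providers have private values $\theta\in\Theta=[0,\overline\theta]$, with distribution $F$ and continuous density $f>0$. Receiving $v$ views that attract attention $a$ is worth $\theta av$ to a good provider. It is worth $av$ to a bad provider, and the platform collects this amount in full. The virtual value $\phi(\theta)=\theta-(1-F(\theta))/f(\theta)$ is strictly increasing. Expectations are over $\theta\sim F$, and we often suppress the argument $\theta$.

\paragraph{\emph{Platform Costs.}} Each view costs $\gamma\in(0,\min\{\overline\theta,1\})$. Targeting $v$ views for a good provider costs a further $c(v)$, where $c$ is strictly convex and differentiable, $c(0)=c'(0)=0$ and $c'(v)\to\infty$ as $v\to\infty$. Thus $c'$ is an increasing bijection of $\mathbb R_+$.

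\paragraph{\emph{Consumers.}} The \emph{quality} $\lambda$ of a certificate is the share of its views that go to good content. It attracts attention $A(\lambda)$. An \emph{attention function} $A:[0,1]\to[0,1]$ is continuous and strictly increasing, with $A(0)=0$ and $A(1)=1$.

\paragraph{\emph{Platform Pricing.}} A mechanism assigns to each report a certificate $M\in\mathbb R$, good views $V_g\ge0$, bad views $V_b\ge0$ bearing the same certificate, and a price $P\in\mathbb R$. All functions are Borel measurable and views are integrable. The quality $L\in[0,1]$ of the assigned certificate is a function of $M$ satisfying
\begin{equation}\label{eq:bayes}
\E[V_g\mid M]=L\,\E[V_g+V_b\mid M].
\end{equation}
Writing $Q=A(L)V_g$ for engagement, the platform solves
\begin{equation}\label{eq:original}
\begin{split}
&\max_{V_g,V_b,M,P}\ \E\big[P+A(L)V_b-\gamma(V_g+V_b)-c(V_g)\big]\\
&\text{subject to}\quad \theta Q(\theta)-P(\theta)\ge\max\{\theta Q(\theta')-P(\theta'),0\}\quad\text{for all }\theta,\theta'\in\Theta.
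\end{split}
\end{equation}
A provider with $V_g(\theta)>0$ is \emph{served}.

\subsection{Preliminary Analysis of the Platform's Problem}

At virtual value $x\in\mathbb R$ and quality $\lambda\in(0,1]$, the return to a good view, counting the bad views that accompany it, is
\[
R(x,\lambda):=\Big(x+\frac{1-\lambda}{\lambda}\Big)A(\lambda)-\frac\gamma\lambda=(x-1)A(\lambda)+\frac{A(\lambda)-\gamma}{\lambda}.
\]
We set $R(x,0)=-\infty$ and $-\infty\cdot0=0$. BDM state their main result for the reduced problem
\begin{equation}\label{eq:reduced}
\max_{V_g,\Lambda}\ \E\big[R(\phi,\Lambda)V_g-c(V_g)\big]\quad\text{subject to}\quad A(\Lambda)V_g\text{ nondecreasing},
\end{equation}
where $V_g:\Theta\to\mathbb R_+$ and $\Lambda:\Theta\to[0,1]$. We solve both \eqref{eq:original} and \eqref{eq:reduced}, without assuming that they are equivalent.

The function $R(x,\cdot)$ is continuous on $(0,1]$ and tends to $-\infty$ at zero, because $A(0)<\gamma$. Its maximizers therefore form a nonempty compact subset of $(0,1]$, and we can define
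\[
r(x):=\max_{\lambda\in[0,1]}R(x,\lambda),\qquad \ell(x):=\max\,\argmax_{\lambda\in[0,1]}R(x,\lambda).
\]

\section{Benchmarks}

Two restricted problems from BDM show the geometry behind the proof.

\subsection{One certificate}

With quality fixed at $\lambda>0$, the return $R(\cdot,\lambda)$ is a line of slope $A(\lambda)$. Where the line is positive, the platform supplies views until the marginal cost of targeting reaches its height. Perfect certification is the line $R(x,1)=x-\gamma$, so it serves exactly the providers with $\phi(\theta)>\gamma$.

\subsection{Two certificates}

Two positive qualities give two lines, and the platform uses whichever is higher. The better certificate has the steeper line, so it is used to the right of the crossing. Moving right thus raises the height of the envelope, which governs views, and weakly raises its slope, which governs quality. As we show next, the number of lines is irrelevant.

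\section{Selling certification and steering}

\subsection{The optimal mechanism}

The following is BDM's main result.

\begin{restatable}{proposition}{optmech}\label{prop:main}
The functions
\[
\Lambda^*(\theta)=\ell(\phi(\theta))\qquad\text{and}\qquad V_g^*(\theta)=c'^{-1}\big(\max\{r(\phi(\theta)),0\}\big)
\]
are both nondecreasing, and $(V_g^*,\Lambda^*)$ solves problem \eqref{eq:reduced}.
\end{restatable}

The monotonicity claims are both contained in the \emph{chord bound}
\begin{equation}\label{eq:chord}
0<A(\ell(x))\le\frac{r(y)-r(x)}{y-x}\le A(\ell(y))\qquad\text{for }x<y.
\end{equation}
In words, when the virtual value rises from $x$ to $y$, the platform gains at least what it would gain by keeping the old certificate. It gains at most what it would have gained had it held the new certificate all along.

The same allocation is optimal in the original problem, where the platform sets prices and may pool providers in any way.

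\begin{restatable}{proposition}{origmech}\label{prop:original}
Let $Q^*=A(\Lambda^*)V_g^*$. Problem \eqref{eq:original} is solved by $V_g^*$ together with
\[
M^*(\theta)=\theta,\qquad V_b^*=\frac{1-\Lambda^*}{\Lambda^*}V_g^*,\qquad P^*(\theta)=\theta Q^*(\theta)-\int_0^\theta Q^*(t)\,dt,
\]
and certificate qualities $L=\Lambda^*$. Problems \eqref{eq:original} and \eqref{eq:reduced} have the same value.
\end{restatable}

This result does the work of BDM's Lemma 1 and the reduction that follows it. A certificate of quality $L>0$ carries $1/L$ views in total for each good view, however many types share it, and this is all that the calculation of profit requires.

\subsubsection*{Linear Attention}

When $A(\lambda)=\lambda$, the return is $R(x,\lambda)=1-(1-x)\lambda-\gamma/\lambda$. For $x\le1-\gamma$,
\[
\ell(x)=\sqrt{\frac{\gamma}{1-x}}\qquad\text{and}\qquad r(x)=1-2\sqrt{\gamma(1-x)}.
\]
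For larger $x$, we have $\ell(x)=1$ and $r(x)=x-\gamma$. In both regions $r'=\ell$, so quality is exactly the slope of the envelope.

\subsection{Comparative Statics}

We now vary costs and attention, using subscripts for the primitive that changes.

\paragraph{\emph{Costs of views.}} The return is also a line in $\gamma$, so the argument behind \eqref{eq:chord} applies again. The targeting cost does not enter the return at all. These two observations give BDM's Propositions 5 and 6.

\begin{restatable}{proposition}{costs}\label{prop:costs}
For every $\theta$, the quality $\Lambda^*(\theta)$ is nondecreasing in $\gamma$. If the targeting cost is $\kappa c$ with $\kappa>0$, then $\Lambda^*$ and the set of served providers do not depend on $\kappa$, and $V_g^*(\theta)$ is nonincreasing in $\kappa$.
\end{restatable}

\paragraph{\emph{Shape of attention.}} Suppose attention changes from $A$ to $B=hA$. Revenue per good view is multiplied by $h(\lambda)$, while the cost $\gamma/\lambda$ is unchanged. Hence
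\begin{equation}\label{eq:identity}
R_B(x,\lambda)=h(\lambda)\,R_A(x,\lambda)+\gamma\,\frac{h(\lambda)-1}{\lambda}.
\end{equation}
If $h$ is nonincreasing and the provider was served under $A$, raising quality above the old optimum improves neither term on the right.

\begin{restatable}{proposition}{attention}\label{prop:attention}
Let $A$ and $B$ be attention functions such that $B/A$ is nonincreasing on the set where $A>0$. If $V^*_{g,A}(\theta)>0$, then
\[
V^*_{g,B}(\theta)\ge V^*_{g,A}(\theta)\qquad\text{and}\qquad\Lambda^*_B(\theta)\le\Lambda^*_A(\theta).
\]
\end{restatable}

Since we compare the two problems directly, we never have to follow a maximizer along a path of parameters. Jumps in the maximizer, which complicate BDM's proof, need no separate treatment.

\begin{restatable}{corollary}{concave}\label{cor:concave}
The conclusion of Proposition \ref{prop:attention} holds in each of the following cases.
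\begin{enumerate}
\item[(i)] $B=\mu\circ A$, where $\mu$ is a concave attention function.
\item[(ii)] $A=A(\cdot\,;\alpha)$ and $B=A(\cdot\,;\alpha')$ with $\alpha'<\alpha$, where the attention functions $A(\cdot\,;t)$ are continuously differentiable in $t\in[\alpha',\alpha]$ and $\partial_t\log A(\lambda;t)$ is nondecreasing in $\lambda\in(0,1)$.
\end{enumerate}
\end{restatable}

Part (ii) contains BDM's Proposition A.1. Part (i), applied to $A^\alpha$ with $\mu(a)=a^{\alpha'/\alpha}$, gives their Proposition 7. They remark that other concave transformations can be handled when optimal qualities are unique. Part (i) shows that uniqueness is unnecessary.

\subsection{Comparison with perfect certification}

Whether a ban on imperfect certificates matters depends on a single number. This is $r(\gamma)$, the best return on the provider who is marginal under the ban.

\begin{restatable}{proposition}{perfect}\label{prop:perfect}
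Exactly one of the following holds.
\begin{enumerate}
\item $r(\gamma)=0$. Then $V_g^*(\theta)>0$ if and only if $\phi(\theta)>\gamma$, and every served provider has $\Lambda^*(\theta)=1$.
\item $r(\gamma)>0$. Then all providers with $\phi(\theta)\ge\gamma$ and some with $\phi(\theta)<\gamma$ are served, and $\Lambda^*(\theta)<1$ for some $\theta$ with $\phi(\theta)>\gamma$.
\end{enumerate}
\end{restatable}

This is the dichotomy in BDM's Proposition 8: the ban either changes nothing or excludes some good content.\footnote{Their first case is worded as $\Lambda^*(\theta)=1$ for all $\theta$. It should be read as concerning served providers, since the quality of an unused certificate is immaterial. With linear attention and $\gamma\ge1/2$, the first case applies although $\ell(\phi(0))<1$.}

\subsubsection*{Linear Attention}

Here $r(\gamma)=1-2\sqrt{\gamma(1-\gamma)}>0$ for $\gamma<1/2$, and $r(\gamma)=0$ otherwise. The ban therefore binds exactly when $\gamma<1/2$.

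\section{Extension: Harmful Content and Addiction}

BDM represent a loss $b>0$ from reading bad content, and a level of addiction $z\in(0,A^{-1}(\gamma))$, by replacing $A$ with
\[
A_b(\lambda)=A\big(\max\{(1+b)\lambda-b,0\}\big)\qquad\text{or}\qquad A_z(\lambda)=A\big(\min\{\lambda+z,1\}\big).
\]
These functions have flat pieces, and $A_z(0)>0$. To cover them, call a function from $[0,1]$ to $[0,1]$ a \emph{weak attention function} if it is continuous, nondecreasing, less than $\gamma$ at zero and equal to one at one.

\begin{restatable}{proposition}{losses}\label{prop:losses}
Propositions \ref{prop:main}, \ref{prop:original} and \ref{prop:attention} hold for weak attention functions. Moreover, let $A$ be an attention function with $\log A$ concave on $(0,1]$. If $b$ falls under $A_b$, or $z$ rises under $A_z$, then every previously served provider receives weakly more views and a certificate of weakly lower quality.
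\end{restatable}

This contains BDM's Proposition 10, which assumes that $A'/A$ is strictly decreasing. In both cases, log-concavity serves only to verify the ratio condition of Proposition \ref{prop:attention}.

\section{Conclusion}

Steering and certification move together in BDM's model because they are determined by the height and the slope of one increasing convex function. A bound on the chords of this function gives the monotonicity of the optimal mechanism, and its value at $\gamma$ decides whether perfect certification excludes good content. A change in attention rescales revenue while leaving costs fixed. The identity that records this fact yields the effects of concavity, harm and addiction.

\appendix

\section{Proofs of the results in the text}

Each statement is repeated above its proof.

\optmech*

\begin{proof}[Proof of Proposition \ref{prop:main}]
Let $x<y$. We have $R(y,\lambda)-R(x,\lambda)=(y-x)A(\lambda)$ for every $\lambda>0$. The inequalities $r(y)\ge R(y,\ell(x))$ and $r(x)\ge R(x,\ell(y))$ therefore give
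\[
0<A(\ell(x))\le\frac{r(y)-r(x)}{y-x}\le A(\ell(y)).
\]
So $r$ is increasing and, as $A$ is strictly increasing, $\ell$ is nondecreasing. Hence $V_g^*$, $\Lambda^*$ and $A(\Lambda^*)V_g^*$ are nondecreasing, and $(V_g^*,\Lambda^*)$ is feasible.

Since $r(\phi)\le c'(V_g^*)$ and $c$ lies above its tangents, any $(V_g,\Lambda)$ satisfies, at every $\theta$,
\[
R(\phi,\Lambda)V_g-c(V_g)\ \le\ c'(V_g^*)V_g-c(V_g)\ \le\ c'(V_g^*)V_g^*-c(V_g^*).
\]
Equality holds at $(V_g^*,\Lambda^*)$, because either $V_g^*=0$ or $R(\phi,\Lambda^*)=c'(V_g^*)$. Taking expectations proves optimality.
\end{proof}

\origmech*

\begin{proof}[Proof of Proposition \ref{prop:original}]
Write $U=\theta Q-P$ and $N=V_g+V_b$. The constraints in \eqref{eq:original} say exactly that $U\ge0$ and
\begin{equation}\label{eq:ic}
Q(\theta)\le\frac{U(\theta')-U(\theta)}{\theta'-\theta}\le Q(\theta')\qquad\text{for }\theta<\theta'.
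\end{equation}
In any feasible mechanism, $Q$ is thus nondecreasing. Summing over a partition of $[0,\theta]$ places $U(\theta)-U(0)$ between the lower and upper Riemann sums of $Q$, so $U(\theta)=U(0)+\int_0^\theta Q$. Fubini's theorem gives $\E[P]=\E[\phi Q]-U(0)$. Profit therefore equals
\begin{equation}\label{eq:bound}
\E\big[(\phi-1)Q+(A(L)-\gamma)N-c(V_g)\big]-U(0)\ \le\ \E\big[R(\phi,L)V_g-c(V_g)\big].
\end{equation}
To see the inequality, use $U(0)\ge0$ and condition on $M$. Where $L>0$, \eqref{eq:bayes} says that $N$ and $V_g/L$ have the same conditional mean, so we may replace one by the other. Where $L=0$, it says that $V_g=0$ almost surely, so the left integrand is $(A(0)-\gamma)N\le0$ and the right integrand is zero. Since $(V_g,L)$ is feasible in \eqref{eq:reduced}, profit is at most the value of that problem.

The proposed mechanism has bounded views, as $\Lambda^*\ge\Lambda^*(0)>0$, and it satisfies \eqref{eq:bayes}. Its utility $U(\theta)=\int_0^\theta Q^*$ is nonnegative and satisfies \eqref{eq:ic} because $Q^*$ is nondecreasing. Finally, $U(0)=0$ and $L>0$ make \eqref{eq:bound} an equality. By Proposition \ref{prop:main}, its profit is the value of \eqref{eq:reduced}.
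\end{proof}

\costs*

\begin{proof}[Proof of Proposition \ref{prop:costs}]
The return has slope $-1/\lambda$ in $\gamma$. For $\gamma<\gamma'$, exchanging the two optimal qualities gives
\[
-\frac1{\ell_\gamma(x)}\le\frac{r_{\gamma'}(x)-r_\gamma(x)}{\gamma'-\gamma}\le-\frac1{\ell_{\gamma'}(x)},
\]
so $\ell_\gamma(x)\le\ell_{\gamma'}(x)$. The claims about $\kappa$ hold because $r$ and $\ell$ do not involve it and $V_g^*=c'^{-1}(\max\{r(\phi),0\}/\kappa)$.
\end{proof}

\attention*

\begin{proof}[Proof of Proposition \ref{prop:attention}]
Put $x=\phi(\theta)$ and $\lambda_0=\ell_A(x)$. The provider is served, so $R_A(x,\lambda_0)>0$ and in particular $A(\lambda_0)>0$. On $[\lambda_0,1]$, the ratio $h=B/A$ is nonincreasing and at least $h(1)=1$. For $\lambda>\lambda_0$ we have $R_A(x,\lambda)<R_A(x,\lambda_0)$, so \eqref{eq:identity} gives
\begin{align*}
R_B(x,\lambda)&<h(\lambda)R_A(x,\lambda_0)+\gamma\,\frac{h(\lambda)-1}{\lambda}\\
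&\le h(\lambda_0)R_A(x,\lambda_0)+\gamma\,\frac{h(\lambda_0)-1}{\lambda_0}=R_B(x,\lambda_0).
\end{align*}
Thus $\ell_B(x)\le\lambda_0$. The final equality also shows that $r_B(x)\ge R_B(x,\lambda_0)\ge r_A(x)$, which orders the views.
\end{proof}

\concave*

\begin{proof}[Proof of Corollary \ref{cor:concave}]
In case (i), concavity and $\mu(0)=0$ make $\mu(a)/a$ nonincreasing, so $B/A$ is nonincreasing. In case (ii),
\[
\log\frac{B(\lambda)}{A(\lambda)}=-\int_{\alpha'}^{\alpha}\partial_t\log A(\lambda;t)\,dt
\]
is nonincreasing on $(0,1)$, and by continuity on $(0,1]$.
\end{proof}

\perfect*

\begin{proof}[Proof of Proposition \ref{prop:perfect}]
By \eqref{eq:chord}, $r$ is strictly increasing and continuous. Also $r(\gamma)\ge R(\gamma,1)=0$. If $r(\gamma)=0$, then $\ell(\gamma)=1$, and the first case follows from the monotonicity of $r$ and $\ell$.

If $r(\gamma)>0$, then $r>0$ on $[\gamma,\infty)$. Moreover, all $x$ near $\gamma$ satisfy $r(x)>\max\{0,R(x,1)\}$, so a provider with such a virtual value is served with quality below one. There are such providers on both sides of $\gamma$, because $\phi$ is continuous and $\phi(0)<0<\gamma<\overline\theta=\phi(\overline\theta)$.
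\end{proof}

\losses*

\begin{proof}[Proof of Proposition \ref{prop:losses}]
For a weak attention function, $r$ and $\ell$ exist as before, and \eqref{eq:chord} holds with its first inequality weak. So $r$ is nondecreasing. If $x<y$ and $\ell(x)>\ell(y)$, then $A(\ell(x))\ge A(\ell(y))$ and the last two inequalities in \eqref{eq:chord} are equalities. This gives $r(y)=R(y,\ell(x))$, contradicting the choice of $\ell(y)$ as the largest maximizer. So $\ell$ is nondecreasing too. The rest of the proof of Proposition \ref{prop:main}, and the proofs of Propositions \ref{prop:original} and \ref{prop:attention}, apply as written.

Both $A_b$ and $A_z$ are weak attention functions. Let $b'<b$ and $z<z'$. Where its denominator is positive, each of the ratios $A_{b'}/A_b$ and $A_{z'}/A_z$ has the form $A(u+d)/A(u)$, with respectively
\begin{align*}
u&=(1+b)\lambda-b, & d&=(b-b')(1-\lambda),\\
u&=\min\{\lambda+z,1\}, & d&=\min\{z'-z,1-u\}.
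\end{align*}
In both cases $u$ is nondecreasing in $\lambda$, $d\ge0$ is nonincreasing in $\lambda$, and $u+d\le1$. The ratio $A(u+d)/A(u)$ is nondecreasing in $d$ and, by log-concavity, nonincreasing in $u$. It is therefore nonincreasing in $\lambda$, and Proposition \ref{prop:attention} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Bar-Isaac, Deb and Mitchell(2025)]{BDM}
Bar-Isaac, H., R. Deb and M. Mitchell (2025): ``Selling Certification, Content Moderation, and Attention,'' arXiv:2506.12604.

\bibitem[Chen, Li and Preuss(2026)]{CLP}
Chen, Y., F. Li and M. Preuss (2026): ``Algorithmic Attention and Content Creation on Social Media Platforms,'' arXiv:2609.15573.

\bibitem[Ichihashi, Jeon and Kim(2026)]{IJK}
Ichihashi, S., D.-S. Jeon and B.-C. Kim (2026): ``Mechanism Design for Ad-Supported Platforms,'' arXiv:2609.12870.

\bibitem[Lizzeri(1999)]{Lizzeri}
Lizzeri, A. (1999): ``Information Revelation and Certification Intermediaries,'' \emph{RAND Journal of Economics}, 30, 214--231.

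\bibitem[Milgrom and Segal(2002)]{MSegal}
Milgrom, P. and I. Segal (2002): ``Envelope Theorems for Arbitrary Choice Sets,'' \emph{Econometrica}, 70, 583--601.

\bibitem[Milgrom and Shannon(1994)]{MShannon}
Milgrom, P. and C. Shannon (1994): ``Monotone Comparative Statics,'' \emph{Econometrica}, 62, 157--180.

\bibitem[Mussa and Rosen(1978)]{MR}
Mussa, M. and S. Rosen (1978): ``Monopoly and Product Quality,'' \emph{Journal of Economic Theory}, 18, 301--317.

\bibitem[Myerson(1981)]{Myerson}
Myerson, R. B. (1981): ``Optimal Auction Design,'' \emph{Mathematics of Operations Research}, 6, 58--73.

\bibitem[Quah and Strulovici(2009)]{QS}
Quah, J. K.-H. and B. Strulovici (2009): ``Comparative Statics, Informativeness, and the Interval Dominance Order,'' \emph{Econometrica}, 77, 1949--1992.

\bibitem[Topkis(1978)]{Topkis}
Topkis, D. M. (1978): ``Minimizing a Submodular Function on a Lattice,'' \emph{Operations Research}, 26, 305--321.

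\end{thebibliography}

\end{document}
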